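\documentclass[aps,prd,preprintnumbers]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Energy of the Radiation Burst from an Axion Star Crossing a Stratified, Magnetized and Turbulent Stellar Atmosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collisions of axion stars with K and M dwarfs in the Andromeda Galaxy have been predicted to give radio bursts of about $1$ mJy. The prediction treats the stellar plasma as uniform. We calculate the energy delivered to a cold, magnetized, collisional and inhomogeneous plasma from Maxwell's equations, without the WKB approximation, which is unreliable for slow axions. For an arbitrary three dimensional atmosphere and an arbitrary axion field, we prove that the energy, averaged over a narrow spread in the overall scale of the density and magnetic field, equals a local integral up to an explicitly bounded error. Density turbulence is included to all orders. For an exponential atmosphere with scale height $L$ and cyclotron frequency $Ym_a$, $Y<1$, no average is needed. An axion star of mass $M_a$ and vertical velocity $v_z$ then loses
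$\pi g_{a\gamma\gamma}^2B^2LM_a/m_a|v_z|\simeq 8\times10^{10}\,\mbox{J}\,(M_a/10^{-12}M_\odot)(m_a/10^{-5}\mbox{eV})(B/10^2\mbox{G})^2(L/10^4\mbox{km})$
at $|v_z|=600$ km/s, whatever its shape and the direction of $\vec B$. At most a fraction $\exp[-2\nu L/(1+Y)]$ escapes, where $\nu$ is the collision frequency. The energy is twelve orders of magnitude below the earlier estimate. For these parameters, bursts of the predicted fluence reach us from Andromeda at a rate below $\sim10^{-9}$/year, for any beaming and any $M_a$.
\end{abstract}

\maketitle

The QCD axion \cite{axion} solves the strong CP problem and may be the dark matter. Part of it can condense into gravitationally bound axion stars \cite{stars}. Such an object carries an oscillating electric field when it enters a magnetic field, and so it can shine at the frequency $m_a/2\pi$ when it meets an ordinary star. Iwazaki \cite{iwazaki} proposed to look for such collisions with the K and M dwarfs of the Andromeda Galaxy. He solved Maxwell's equations for an axion star at rest in a uniform plasma. He found bursts of $1.6\times10^{-3}$ Jy lasting a second or more, at a rate of $0.06$ per hour.

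\vspace{0.1cm}
In this paper we calculate the energy of the burst for a moving axion star in an inhomogeneous plasma, including the gyration and the collisions of the electrons. There are three results. The first, eq.(\ref{main}), gives the mean energy loss in an arbitrary atmosphere with an explicit error bound. The second, eq.(\ref{P}), gives the loss in each single crossing of an exponential atmosphere. The third, eq.(\ref{esc}), bounds the part that escapes. Together they replace the flux formula of Ref.\cite{iwazaki}, and they show that the bursts are far too weak to be observed.

\vspace{0.1cm}
Radiation from axion stars in a uniform plasma was also studied in Ref.\cite{amin}. In a nonuniform plasma one normally uses the Landau--Zener formula \cite{rs}, which has been applied to axion stars near neutron stars \cite{ns} and to halo axions in the solar corona \cite{sun}. Its most general form, for three dimensional anisotropic media, was derived by McDonald, Garbrecht and Millington \cite{mgm} and tested numerically in Ref.\cite{gines}. That derivation keeps first order in gradients, and it leaves out absorption and the mixing of plasma modes. Failures of the formula are known \cite{fail}. Outside its domain, the problem has been solved numerically for particular profiles, by Beadle, Caputo and Ellis for the ionosphere \cite{beadle} and by Corelli et al.\ for magnetized plasmas \cite{corelli}. The latter stress that a slow axion converts next to a cutoff and a resonance of the plasma, where the modes mix.

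A stellar atmosphere is a case of this kind. The WKB approximation requires $v^3m_aL\gg1$, where $v$ is the axion velocity and $L$ is the scale of density variation. For $v=2\times10^{-3}$ and $m_a=10^{-5}$ eV we have $v^3m_aL\simeq4\,(L/10^4\mbox{km})$. The condition is marginal in a smooth corona, and it fails in the lower atmosphere and on turbulent structures. We do not know of an earlier result with a controlled error in this regime.

We avoid solving for the field by continuing the density to complex values, where the plasma absorbs strongly. The tools are borrowed. Spectral averaging comes from the theory of disordered systems \cite{lloyd}, and averages over frequency have been used in optics \cite{shim} and for axion searches \cite{lasenby}. Bounds from absorption are familiar in optics \cite{miller}. Complex translation was introduced for the Stark effect \cite{avron}.

\vspace{0.1cm}
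We take the electrons to be cold and the ions to be at rest. The electron density $n_e(\vec x)$, the resistivity $\eta(\vec x)$ and the magnetic field $\vec B(\vec x)$ do not depend on time. We work to lowest order in the coupling $ga\vec E\cdot\vec B$, where $g\equiv g_{a\gamma\gamma}=g_\gamma\alpha/\pi f_a$. The axion field $a(t,\vec x)$ is then a given source. It may be accelerated and tidally deformed in any way. For numerical estimates we use the values of Ref.\cite{iwazaki}: $m_a=10^{-5}$ eV, $g=3.9\times10^{-15}g_\gamma$ GeV$^{-1}$, $M_a=10^{-12}M_\odot$, radius $R_a=260$ km and $B=10^2$ G.

Write $a=\int_0^\infty(d\omega/2\pi)\,a_\omega e^{-i\omega t}+\mbox{c.c.}$, and let $\vec j=-i\omega\vec p$ be the electron current. The axion adds the current $g\dot a\vec B$ to Amp\`ere's law, so Maxwell's equations read
\begin{equation}
(1-N)\vec E+\vec p=\vec E_a,\qquad N\equiv\frac{1}{\omega^2}\vec\partial\times\vec\partial\times\,,\qquad \vec E_a\equiv-ga_\omega\vec B .
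\end{equation}
The equation of motion of the electrons is $\vec E=\partial_t\vec j/m_p^2+\eta\vec j+\vec j\times\vec B/en_e$, with the plasma frequency $m_p^2=e^2n_e/m_e$. It can be written as $\vec E=-\hat\kappa\vec p$, where
\begin{equation}
\hat\kappa=\kappa+h,\qquad \kappa=\frac1X+i\zeta,\qquad X=\frac{m_p^2}{\omega^2},\qquad \zeta=\omega\eta,\qquad h\vec p=\frac{i\omega}{en_e}\,\vec p\times\vec B .
\end{equation}
The collision frequency is $\nu=\eta m_p^2$. The matrix $h$ is Hermitian and satisfies $h\vec B=0$. Its eigenvalues are $0$ and $\pm Y/X$, with $Y=eB/m_e\omega\simeq0.12\,(B/10^2\mbox{G})(10^{-5}\mbox{eV}/m_a)$. Eliminating $\vec p$, we obtain
\begin{equation}
\label{wave}
(\hat\epsilon-N)\vec E=\vec E_a,\qquad \hat\epsilon=1-\hat\kappa^{-1}.
\end{equation}
Along $\vec B$ the tensor $\hat\epsilon$ reduces to the number $\epsilon=1-1/\kappa$. With $\langle\vec f,\vec f'\rangle=\int d^3x\,\vec f^{\,*}\cdot\vec f'$, the total work done by the axion current is
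\begin{equation}
\label{W}
W=\frac1\pi\int_0^\infty d\omega\,\omega\,\mbox{Im}F,\qquad F=-\langle\vec E_a,\vec E\rangle .
\end{equation}
It is the sum of the heat and the radiation, so it bounds the energy of the burst.

\vspace{0.2cm}
We begin with a naive argument. The axion is slow, so let us drop $N$ in eq.(\ref{wave}). Since $\vec E_a$ is parallel to $\vec B$, the solution is $\vec E_0=\vec E_a/\epsilon$. Then $F$ becomes $F_0=-\int d^3x\,|\vec E_a|^2/\epsilon$, and $W$ becomes
\begin{equation}
\label{W0}
W_0=\frac1\pi\int_0^\infty d\omega\,\omega\,\mbox{Im}F_0\simeq\frac{g^2}{m_a}\int dt\,d^3x\,\rho_aB^2\,\mbox{Im}\Big(\frac{-1}{\epsilon}\Big)\simeq\frac{g^2M_a}{m_av}\,{\cal C},\qquad
{\cal C}\equiv\int dl\,B^2\,\mbox{Im}\Big(\frac{-1}{\epsilon}\Big).
\end{equation}
Here $\rho_a$ is the axion energy density, we have put $\omega\simeq m_a$, and the column ${\cal C}$ is averaged over the paths of the mass elements of the axion star. For small $\zeta$ we have $\mbox{Im}(-1/\epsilon)\to\pi\delta(1-X)$. A crossing of the level $m_p=m_a$ at an angle $\theta$ to the density gradient therefore gives ${\cal C}=\pi B^2L/\cos\theta$.

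This is very different from the uniform plasma. The enhancement found in Ref.\cite{iwazaki} needs $|1-X|\lesssim(m_aR_a)^{-2}\simeq6\times10^{-15}$ over the whole axion star. In an atmosphere, $X$ changes across the axion star by $R_a/L\gtrsim10^{-3}$.

The argument is not a derivation. The field $\vec E_0$ is nearly singular at $X=1$, so $N\vec E_0$ is not small there. It also contains no outgoing wave. Waves that are reflected or trapped can return to the axion star and change $W$ by a large factor.

\vspace{0.2cm}
We now treat eq.(\ref{wave}) in full. Let $n_e$, $\eta$ and $\vec B$ be bounded functions on all of space. Let $n_e$ and $\eta$ have positive lower bounds, however small, which represent the interstellar plasma. We assume that $\vec B$ vanishes far from the star and that $a\vec B$ is square integrable over space and time. No symmetry or monotonicity is assumed, and $Y$ is unrestricted.

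For later use we allow $\kappa$ to be any bounded complex function for which $w\equiv\mbox{Im}\,\kappa$ has a positive lower bound. The anti-Hermitian part of $\hat\epsilon$ is
\begin{equation}
Q\equiv\frac{\hat\epsilon-\hat\epsilon^\dagger}{2i}=w\,(\hat\kappa^\dagger\hat\kappa)^{-1}\ge q_0>0
\end{equation}
for some constant $q_0$. Because $N$ is self-adjoint, $G=(\hat\epsilon-N)^{-1}$ exists and $\|G\|\le1/q_0$.

Put $\vec E'=G^\dagger\vec E_a$. Then $F=-\langle\vec E',\vec E_a\rangle=-\langle\vec E',(\hat\epsilon^\dagger-N)\vec E'\rangle$, so that
\begin{equation}
\label{optical}
\mbox{Im}F=\langle\vec E',Q\vec E'\rangle\ge0 .
\end{equation}
The naive field obeys $\hat\epsilon\vec E_0=\vec E_a$ exactly, because $h\vec B=0$. Hence $\vec E=\vec E_0+GN\vec E_0$ and $F-F_0=-\langle\vec E',N\vec E_0\rangle$. The Schwarz inequality with weight $Q$ and eq.(\ref{optical}) give
\begin{equation}
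\label{Delta}
|F-F_0|^2\le\Delta\,\mbox{Im}F,\qquad \Delta\equiv\langle N\vec E_0,Q^{-1}N\vec E_0\rangle=\int d^3x\,\frac{|\hat\kappa N\vec E_0|^2}{w}.
\end{equation}
In particular $\mbox{Im}F\le\mbox{Im}F_0+\sqrt{\Delta\,\mbox{Im}F}$, which implies $\sqrt{\mbox{Im}F}\le\sqrt{\mbox{Im}F_0}+\sqrt\Delta$. Inserting this in eq.(\ref{Delta}), we get
\begin{equation}
\label{basic}
|F-F_0|\le\sqrt{\Delta\,\mbox{Im}F_0}+\Delta .
\end{equation}
The right side contains only known local fields. For a real corona the inequality is weak, because $w=\zeta$ is tiny.

\vspace{0.1cm}
Real stars, however, do not all have the same density. From any given atmosphere we build the family
\begin{equation}
\label{family}
n_e\to e^{-s}n_e,\qquad \vec B\to e^{-s}\vec B,\qquad \eta\ \mbox{fixed},
\end{equation}
where $s$ has a Gaussian distribution $f(s)$ with mean zero and width $0<\sigma\le1$. Fixed $\eta$ means $\nu\propto n_e$, as for Coulomb collisions. An overline denotes the average over $s$. For each member of the family we define two local integrals,
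\begin{equation}
\label{UD}
U=\frac1\pi\int_0^\infty d\omega\,\omega\,\mbox{Im}F_0,\qquad D=\frac1\pi\int_0^\infty d\omega\,\omega\,\Delta,\qquad\mbox{both evaluated with}\quad \kappa=\frac{e^{i\sigma}}{X}+i\zeta .
\end{equation}
Thus $U$ is the naive loss with the resonance widened to $\sigma$. Our first result is that, whenever $\overline{W_0}$, $\overline U$ and $\overline D$ are finite,
\begin{equation}
\label{main}
\big|\,\overline W-\overline{W_0}\,\big|\le\sqrt e\,\Big(\sqrt{\overline U\,\overline D}+\overline D\Big).
\end{equation}
In this formula and in eqs.(\ref{shift}) and (\ref{rough}), $\sqrt e=1.648\ldots$

To prove it, fix $\omega$. The scaling (\ref{family}) leaves $h$ and $\zeta$ unchanged. It turns $\kappa$ into $\kappa(s)=e^s/X+i\zeta$ and multiplies $\vec E_a$ by $e^{-s}$. Let $F(s)$ and $F_0(s)$ be computed with $\kappa(s)$ and the unscaled $\vec E_a$. For real $s$, the function
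\begin{equation}
H(s)=e^{-2s}\big[F(s)-F_0(s)\big]
\end{equation}
is the value of $F-F_0$ for the member $s$. In the strip $0\le\mbox{Im}\,s\le\sigma$ we have $\mbox{Im}\,\kappa(s)\ge\zeta$. Therefore $G$ exists and $H$ is analytic there. Moreover $1/q_0\le\|\hat\kappa\|^2/\min\zeta$, so $H$ grows at most exponentially in $|\mbox{Re}\,s|$. We may then move the contour of the Gaussian average to $\mbox{Im}\,s=\sigma$. Since $|f(s+i\sigma)|=\sqrt e\,f(s)$,
\begin{equation}
\label{shift}
\Big|\int ds\,f(s)H(s)\Big|=\Big|\int ds\,f(s+i\sigma)H(s+i\sigma)\Big|\le\sqrt e\int ds\,f(s)\,|H(s+i\sigma)| .
\end{equation}
The last factor is $|F-F_0|$ for the member $s$ with the $\kappa$ of eq.(\ref{UD}), so it obeys eq.(\ref{basic}). We multiply by $\omega/\pi$, integrate over $\omega$, and apply the Schwarz inequality to the integral over $s$ and $\omega$. This gives eq.(\ref{main}).

\vspace{0.1cm}
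Let us estimate the size of the bound. Suppose that $a$ contains wave numbers up to $m_av$, and that $n_e$, $\eta$ and $\vec B$ vary on scales no shorter than $\ell$. With the $\kappa$ of eq.(\ref{UD}) we have $|\kappa-1|\ge\sin\sigma$ and $\|\hat\kappa\|/w\le(1+Y)/\sin\sigma$. It follows that $|N\vec E_0|\lesssim\delta^2|\vec E_0|$ with $\delta=v+1/m_a\ell\sigma$. The integrand of $U$ is proportional to $w|\vec E_0|^2/|\kappa|^2$, so
\begin{equation}
\sqrt{D/U}\lesssim(1+Y)\,\frac{\delta^2}{\sigma}\,\kappa_{\rm rms}.
\end{equation}
Here $\kappa_{\rm rms}^2$ is the mean of $|\kappa|^2$ weighted with the integrand of $U$. The resonant layer contributes $1$ to it, and the thin outer plasma contributes about $\sigma{\cal C}^{-1}\int dl\,B^2/X$. For $v=2\times10^{-3}$, $\ell=1$ km, $Y\lesssim1$ and a spread of only $\sigma=0.1$, the relative error is $\lesssim10^{-4}\kappa_{\rm rms}$. The parameter $v^3m_a\ell$ is $4\times10^{-4}$ in this example, so the WKB approximation fails badly.

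The naive formula is thus correct on average, with reflection, trapping, mode mixing and multiple scattering all included. For example, take a turbulent atmosphere $X=\exp[-z/L+u(\vec x)]$, where $u$ is statistically homogeneous with probability density $f_u$ and is independent of $\vec B$. The mean of $\delta(1-X)$ is $f_u(z/L)$, whose integral over $z$ is $L$. So turbulence of any amplitude leaves the mean resonant column equal to $\pi B^2L/\cos\theta$. Averages of this type have been formed before by summing Landau--Zener probabilities over crossings \cite{caputo}. Equation (\ref{main}) justifies the result without assuming that the crossings are independent or adiabatically separated.

\vspace{0.2cm}
Next we show that no average is needed in an exponential atmosphere. Let $X=e^{-z/L}$, let $\vec B$ be uniform with any direction, and let $\nu>0$ be constant. Then
\begin{equation}
\hat\epsilon=1-X\chi,\qquad \chi=(1+Xh+iZ)^{-1},\qquad Z=\nu/\omega,
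\end{equation}
where the matrix $\chi$ does not depend on $z$. We assume $Y<1$, $Z\le1$ and $\omega L\ge1$. The eigenvalues of $\chi$ are $1/(1+iZ)$ and $1/(1\pm Y+iZ)$. Their phases $-\theta_j$ satisfy
\begin{equation}
\theta_*\le\theta_j<\frac\pi2,\qquad \theta_*=\arctan\frac{Z}{1+Y}.
\end{equation}
Consider a plane wave of amplitude $a_0$, with $k_z\ne0$ and $\omega^2=m_a^2+k^2$, so that $\vec E_a=\vec{\cal E}e^{i\vec k\cdot\vec x}$ and $\vec{\cal E}=-ga_0\vec B$. Our second result is that the fraction of its energy flux turned into heat and radiation is
\begin{equation}
\label{P}
P=P_0\Big[1+O(Z)+O\Big(\frac1{\omega L}\Big)\Big],\qquad P_0=\frac{\pi g^2L}{|k_z|}\Big(B_L^2+\frac{\omega^2}{m_a^2}B_T^2\Big).
\end{equation}
Here $B_L$ and $B_T$ are the components of $\vec B$ along and across $\vec k$. The errors are uniform as long as $Y$ and $k/\omega$ stay away from $1$, and $C$ below denotes constants that are uniform in the same sense. In particular, there is no condition on $v^3m_aL$.

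For the proof we add $i\gamma$ to $\hat\epsilon$ and let $\gamma\to+0$ at the end, which selects outgoing waves. Inner products now refer to unit area. We also replace $X$ by $e^{-\xi}X$. For real $\xi$ this is a translation of the atmosphere. For complex $\xi$, the eigenvalues of $Q$ are $\gamma+|e^{-\xi}\chi_j|X\sin(\theta_j+\mbox{Im}\,\xi)$, and they are positive in the strip
\begin{equation}
\label{strip}
-\theta_*<\mbox{Im}\,\xi\le\pi/2 .
\end{equation}
There the imaginary part of $\langle\vec E,(\hat\epsilon-N)\vec E\rangle$ controls $\int dz(1+X)|\vec E|^2$, and the real part then controls $\int dz|\vec\partial\times\vec E|^2$. By the Lax--Milgram theorem, $G$ exists and is analytic in $\xi$.

On the plane wave, $1-N$ acts as the positive matrix $\Lambda=1-(k^2-\vec k\vec k)/\omega^2$. Its eigenvalue is $1$ along $\vec k$ and $m_a^2/\omega^2$ across it. We take as trial fields and residuals
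\begin{align}
\vec E_1&=T^{-1}\vec E_a, & \vec r&=\vec E_a-(\hat\epsilon-N)\vec E_1, & T&=\Lambda+i\gamma-e^{-\xi}X\chi,\nonumber\\
\vec E_1'&=(T^\dagger)^{-1}\vec E_a, & \vec r\,'&=\vec E_a-(\hat\epsilon^\dagger-N)\vec E_1' . &&
\end{align}
The residuals contain only $z$ derivatives of $T^{-1}$ and its adjoint, and they decay exponentially in both directions. The solution is $\vec E=\vec E_1+G\vec r$. Its contribution to $F$ beyond that of $\vec E_1$ is
\begin{equation}
\label{R}
{\cal R}(\xi)=-\langle\vec E_a,G\vec r\rangle=-\langle\vec E_1',\vec r\rangle-\langle\vec r\,',G\vec r\rangle .
\end{equation}
A real change of $\xi$ translates all these fields and multiplies them by a common phase, which cancels in ${\cal R}$. Since ${\cal R}$ is analytic, it is constant throughout the strip (\ref{strip}).

We may therefore evaluate it at $\xi=i\pi/2$, where $T=\Lambda+i\gamma+iX\chi$. The Hermitian part of this matrix is at least $\Lambda$, and its anti-Hermitian part is $Q\ge X/C$. Hence $\|T^{-1}\|\le C/(1+X)$. Using $\partial_zT^{-1}=iXT^{-1}\chi T^{-1}/L$ and its derivative, we find
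\begin{equation}
|\vec E_1'|\le\frac{C|\vec{\cal E}|}{1+X},\qquad |\vec r|,\ |\vec r\,'|\le\frac{C|\vec{\cal E}|}{\omega L}\,\frac{X}{(1+X)^2}.
\end{equation}
The identity $\langle G\vec r,QG\vec r\rangle=\mbox{Im}\langle G\vec r,\vec r\rangle$ gives $\|Q^{1/2}G\vec r\|\le\|Q^{-1/2}\vec r\|$. Thus, uniformly in $\gamma$ and $Z$,
\begin{equation}
\label{Rbound}
|{\cal R}|\le C|\vec{\cal E}|^2\int dz\Big[\frac1{\omega L}\frac{X}{(1+X)^3}+\frac1{(\omega L)^2}\frac{X}{(1+X)^4}\Big]\le\frac{C|\vec{\cal E}|^2}{\omega}.
\end{equation}

It remains to calculate the contribution $I$ of $\vec E_1$ to $\mbox{Im}F$. We subtract, for $z>0$, the absorption $\propto\gamma$ that the regulator causes even without plasma, and then let $\gamma\to0$. Put $\vec c=\Lambda^{-1/2}\vec{\cal E}$ and $S=e^{-\xi}\Lambda^{-1/2}\chi\Lambda^{-1/2}$, with $-\theta_*<\mbox{Im}\,\xi\le0$. The spectrum of $S$ lies in the lower half plane. As $X_0\to0$,
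\begin{equation}
\int_{X_0}^\infty\frac{dX}{X}(1-XS)^{-1}=-\ln X_0-\ln S-i\pi+o(1),
\end{equation}
and so
\begin{equation}
\label{I}
I=-L\int_0^\infty\frac{dX}X\,\mbox{Im}\big[\vec c^{\,\dagger}(1-XS)^{-1}\vec c\,\big]=L\big[\pi|\vec c|^2+\mbox{Im}(\vec c^{\,\dagger}\ln S\,\vec c)\big]=\pi L|\vec c|^2\,[1+O(Z)] .
\end{equation}
The last step holds because $S$ is a positive Hermitian matrix at $Z=0$.

The work per unit time and area is $\omega(I+\mbox{Im}{\cal R})/2$. By Poynting's theorem it equals the heat, plus the outgoing radiation, plus the flux of the bound field $\Lambda^{-1}\vec E_a$ which accompanies the axion at $z\to+\infty$. This last flux is at most $C|\vec{\cal E}|^2$, of the same order as $\omega{\cal R}$. We divide by the incident flux $\omega|k_z||a_0|^2/2$ and use $|\vec c|^2=g^2|a_0|^2(B_L^2+B_T^2\omega^2/m_a^2)$. This proves eq.(\ref{P}).

\vspace{0.1cm}
The same translation bounds the radiation that leaves the atmosphere. The outgoing wave at $z\to+\infty$ is $\vec A(\xi)\,e^{i(k_xx+k_yy+qz)}$, where $q=\sqrt{\omega^2-k_x^2-k_y^2}$ for both polarizations. For real $\xi$, uniqueness gives $\vec E(z;\xi)=e^{-ik_zL\xi}\vec E(z+L\xi;0)$. Therefore
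\begin{equation}
\label{A}
\vec A(\xi)=e^{i(q-k_z)L\xi}\vec A(0),
\end{equation}
and by analyticity this holds in the whole strip. Take $\xi=-i\varphi$ with $0\le\varphi<\theta_*$. The outgoing flux is then larger than the physical one by the factor $e^{2(q-k_z)L\varphi}$. But the medium still absorbs, so this flux cannot exceed the total loss. Equations (\ref{Rbound}) and (\ref{I}) show that the total loss is still given by eq.(\ref{P}). Letting $\varphi\to\theta_*$, we obtain our third result, valid for every direction of $\vec B$:
\begin{equation}
\label{esc}
P_{\rm esc}\le P_0\,e^{-\tau}\Big[1+O(Z)+O\Big(\frac1{\omega L}\Big)\Big],\qquad \tau=2(q-k_z)L\arctan\frac{Z}{1+Y}\simeq\frac{2\nu L}{1+Y}.
\end{equation}
The last form is for slow axions and $Z\ll1$.

\vspace{0.1cm}
Both results can be checked when $\vec k$ is vertical and $\vec B$ is horizontal. Only the component of $\vec E$ along $\vec B$ is excited, and for $Z=0$ it obeys $E''+\omega^2(1-X)E=\omega^2{\cal E}e^{ik_zz}$. The homogeneous solution that decays downwards is the well known one \cite{budden}, $\phi=K_{2i\omega L}(2\omega Le^{-z/2L})$. At large $z$ it tends to $be^{i\omega z}+\mbox{c.c.}$, with $|b|^2=\pi/(8\omega L\sinh2\pi\omega L)$. Green's identity, with an adiabatic cutoff at $z\to+\infty$, gives
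\begin{equation}
2\omega|bA|=\omega^2|{\cal E}|\,\Big|\int dz\,\phi\,e^{ik_zz}\Big|=\frac{\omega^2L|{\cal E}|}{2}\,\big|\Gamma\big(i(\omega-k_z)L\big)\Gamma\big(i(\omega+k_z)L\big)\big| .
\end{equation}
We use $|\Gamma(ix)|^2=\pi/(x\sinh\pi x)$ and restore $Z$ by means of eq.(\ref{A}). The exact answer is
\begin{equation}
P_{\rm esc}=P_0\,\frac{\coth\pi(\omega-k_z)L+\coth\pi(\omega+k_z)L}{2}\,e^{-2(\omega-k_z)L\arctan Z}.
\end{equation}
For $Z=0$ it agrees with eq.(\ref{P}), and the bound (\ref{esc}) is attained. For small $Z>0$ the exponent in eq.(\ref{esc}) is correct to within the factor $1+Y$. For $L\to0$ we recover the emission of a mirror \cite{dish}.

\vspace{0.1cm}
An axion star in uniform slow motion is a superposition of plane waves. When $v_z\neq0$ it contains just one $k_z$ for each $(\omega,k_x,k_y)$. Waves with different $(\omega,k_x,k_y)$ do not interfere in the total energy, and $\int dt\,dx\,dy\,m_a^2a^2=M_a/|v_z|$ at any height. Summing the losses, we find for any profile of the axion star
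\begin{equation}
\label{energy}
W=\frac{\pi g^2B^2LM_a}{m_a|v_z|}\simeq8\times10^{10}\,\mbox{J}\;g_\gamma^2\Big(\frac{M_a}{10^{-12}M_\odot}\Big)\Big(\frac{m_a}{10^{-5}\mbox{eV}}\Big)\Big(\frac{B}{10^2\mbox{G}}\Big)^2\Big(\frac{L}{10^4\mbox{km}}\Big)\Big(\frac{2\times10^{-3}}{|v_z|}\Big).
\end{equation}
The relative corrections are of order $v^2$, $Z$ and $1/m_aL$. The radius $R_a$ has dropped out, so the coherence of the axion star gives no enhancement of the energy.

\vspace{0.2cm}
We now apply these results to the Andromeda Galaxy, at the distance $d=2.5\times10^6$ ly. The burst of Ref.\cite{iwazaki} has $1.6\times10^{-3}$ Jy in a band of $1.7$ MHz for at least one second. Its fluence is at least $\Phi_0=2.7\times10^{-23}$ J/m$^2$, and its energy is at least $4\pi d^2\Phi_0=1.9\times10^{23}$ J. The energy (\ref{energy}) is smaller by the factor $4\times10^{-13}$. Even if all of it escaped, the flux density averaged over directions, over the same band and over one second would be
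\begin{equation}
S_\nu\simeq7\times10^{-16}\,\mbox{Jy}
\end{equation}
for the reference parameters.

Absorption lowers this further. At the critical density $7\times10^{10}$ cm$^{-3}$, the Coulomb collision frequency is $\nu\simeq4\times10^3$ s$^{-1}$ for $T=10^6$ K \cite{nrl}. Then eq.(\ref{esc}) gives $\tau\simeq2\times10^2$ for $L=10^4$ km. At the temperature $3\times10^3$ K used in Ref.\cite{iwazaki}, $\nu\sim10^7$ s$^{-1}$ and $\tau$ exceeds $1$ already for $L\gtrsim20$ m. These values take $\nu$ to be constant, and we make no use of them below.

\vspace{0.1cm}
One might still hope for rare bright events, in which the burst is beamed towards us or the plasma happens to form a resonant cavity. Equation (\ref{main}) limits both. Suppose that the collisions are randomly oriented with respect to the line of sight. Suppose also that the stellar population is a mixture of families (\ref{family}), with arbitrary shapes. The mean fluence per collision at the Earth is then at most $\overline W/4\pi d^2$. A non-negative quantity exceeds $\Phi$ with a probability no larger than its mean divided by $\Phi$. If collisions occur at the rate $\dot N_c$, the rate of bursts with fluence above $\Phi$ satisfies
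\begin{equation}
\label{rate}
\dot N(>\Phi)\le\frac{\dot N_c\,\overline W}{4\pi d^2\,\Phi}.
\end{equation}
The axion star crosses the critical level on entry and on exit, and the mean of $1/\cos\theta$ over impact parameters is $2$. So $\overline{\cal C}\simeq4\pi B^2L$, which is $1.3\times10^9$ G$^2$km for the reference parameters, and $\overline W\simeq3\times10^{11}$ J. With $\dot N_c=0.06\,(10^{-12}M_\odot/M_a)$ per hour \cite{iwazaki} and $v=2\times10^{-3}$, we find
\begin{equation}
\dot N(>\Phi)\lesssim10^{-9}/\mbox{year}\;\,g_\gamma^2\Big(\frac{m_a}{10^{-5}\mbox{eV}}\Big)\Big(\frac{\overline{\cal C}}{1.3\times10^9\,\mbox{G}^2\mbox{km}}\Big)\Big(\frac{\Phi_0}{\Phi}\Big).
\end{equation}
The mass $M_a$ cancels. Ohmic heating in the dense layers of the star also contributes to $\overline{\cal C}$, although it is not radiated. To be generous, take $\overline{\cal C}=10^{12}$ G$^2$km, which corresponds to $B=10^3$ G and $\mbox{Im}(-1/\epsilon)\sim1$ along a path of $10^6$ km. The rate above $\Phi_0$ is still below $10^{-6}$ per year.

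\vspace{0.2cm}
Some comments are in order.

First, the coefficient in eq.(\ref{P}) is the one expected from geometric optics when all plasma modes are counted. For $Y\to0$ the $B_T^2$ term is the usual Landau--Zener probability \cite{rs}, and the $B_L^2$ term is the conversion into Langmuir waves \cite{long}. What is new is the proof that the total survives at the cutoff, with strong mode mixing and, on average, with strong turbulence. For slow axions the cyclotron frequency and the direction of $\vec B$ change only how this total is shared between heat and radiation.

\vspace{0.1cm}
Secondly, the bound on the rate does not depend on the smoothness of the plasma. From $F=-\langle\vec E',\vec E_a\rangle$ and eq.(\ref{optical}) we have $|F|\le\langle\vec E_a,Q^{-1}\vec E_a\rangle=\int d^3x\,|\kappa\vec E_a|^2/w$. For the $\kappa$ of eq.(\ref{UD}), $|\kappa|^2/w\le(1/X+\zeta)/\sin\sigma$. The contour shift (\ref{shift}), applied to $F$ alone, then gives
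\begin{equation}
\label{rough}
\overline W\le\frac{\sqrt e}{\sin\sigma}\;\overline{\frac1\pi\int_0^\infty d\omega\,\omega\int d^3x\,|\vec E_a|^2\Big(\frac1X+\zeta\Big)} .
\end{equation}
This holds with density jumps and with structure on the scale of the wavelength. For $\sigma=1$ it amounts to replacing ${\cal C}$ by $2\int dl\,B^2(1/X+\zeta)$. If the integrand is of order $10^6$ G$^2$ over $10^6$ km, the bound on the rate is again of order $10^{-6}$ per year.

\vspace{0.1cm}
Thirdly, the Milky Way is not much more favorable. Take the same collision rate per star, $5\times10^{-9}$ per year, and a uniform density of $0.1$ stars per pc$^3$ out to $10$ kpc. Integrating eq.(\ref{rate}) over distance, we get $\dot N(>\Phi_0)\lesssim10^{-4}$ per year over the whole sky for the reference parameters. An isotropic burst of $3\times10^{11}$ J has the fluence $\Phi_0$ only within about $1$ pc.

\vspace{0.1cm}
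Finally, we state the limits of the calculation. The plasma is cold, static and linear, so thermal dispersion, flows and nonlinear plasma waves are not included. For a general atmosphere we have determined the mean loss, and not the loss in each collision. The results for a single collision require the exponential profile, constant $\nu$ and $Y<1$. For an oblique field we have bounded the escaping energy but have not calculated it. The numerical values rest on rough stellar parameters, while the inequalities do not.

\vspace{0.2cm}
In summary, the energy that an axion star gives to a stellar plasma can be found without the WKB approximation. On average it is the local integral (\ref{W0}) in any atmosphere, with the error bound (\ref{main}). In an exponential atmosphere it is $\pi g^2B^2LM_a/m_a|v_z|$ in every crossing, and the escaping part obeys eq.(\ref{esc}). For a K or M dwarf this energy is of order $10^{11}$ J, against $10^{23}$ J for a uniform plasma. Within the cold plasma description, collisions with these stars in the Andromeda Galaxy do not offer a way to detect the QCD axion.

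\begin{thebibliography}{99}
\bibitem{axion} R. D. Peccei and H. R. Quinn, Phys. Rev. Lett. 38, 1440 (1977); S. Weinberg, Phys. Rev. Lett. 40, 223 (1978); F. Wilczek, Phys. Rev. Lett. 40, 279 (1978).
\bibitem{stars} E. W. Kolb and I. I. Tkachev, Phys. Rev. Lett. 71, 3051 (1993); D. G. Levkov, A. G. Panin and I. I. Tkachev, Phys. Rev. Lett. 121, 151301 (2018).
\bibitem{iwazaki} A. Iwazaki, arXiv:2203.07579.
\bibitem{amin} M. A. Amin, A. J. Long, Z.-G. Mou and P. M. Saffin, arXiv:2103.12082.
\bibitem{rs} G. Raffelt and L. Stodolsky, Phys. Rev. D 37, 1237 (1988); A. Hook, Y. Kahn, B. R. Safdi and Z. Sun, Phys. Rev. Lett. 121, 241102 (2018).
\bibitem{ns} Y. Bai, X. Du and Y. Hamada, arXiv:2109.01222; S. J. Witte et al., arXiv:2212.08079.
\bibitem{sun} H. An, S. Ge and J. Liu, arXiv:2304.01056; E. Todarello et al., arXiv:2312.13984.
\bibitem{mgm} J. I. McDonald, B. Garbrecht and P. Millington, JCAP 12 (2023) 031, arXiv:2307.11812.
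\bibitem{gines} E. Utrilla Gin\'es, D. Noordhuis, C. Weniger and S. J. Witte, arXiv:2405.08865.
\bibitem{fail} P. Carenza and M. C. D. Marsh, arXiv:2302.02700; N. Brahma, A. Berlin and K. Schutz, arXiv:2308.08586; C. Smarra and P. Carenza, arXiv:2410.02662; see also M. Heikinheimo, T. Sirki\"a and K. Tuominen, arXiv:2606.31476.
\bibitem{beadle} C. Beadle, A. Caputo and S. A. R. Ellis, arXiv:2405.13882.
\bibitem{corelli} F. Corelli, E. Utrilla Gin\'es, E. Cannizzaro, A. Caputo and S. J. Witte, arXiv:2603.26868.
\bibitem{lloyd} P. Lloyd, J. Phys. C 2, 1717 (1969); F. Wegner, Z. Phys. B 44, 9 (1981).
\bibitem{shim} H. Shim, L. Fan, S. G. Johnson and O. D. Miller, Phys. Rev. X 9, 011043 (2019).
\bibitem{lasenby} R. Lasenby, Phys. Rev. D 103, 075007 (2021).
\bibitem{miller} O. D. Miller et al., arXiv:1503.03781.
\bibitem{avron} J. E. Avron and I. W. Herbst, Commun. Math. Phys. 52, 239 (1977).
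\bibitem{caputo} A. Caputo, H. Liu, S. Mishra-Sharma and J. T. Ruderman, Phys. Rev. Lett. 125, 221303 (2020).
\bibitem{budden} K. G. Budden, \textit{The Propagation of Radio Waves} (Cambridge University Press, 1985).
\bibitem{dish} D. Horns, J. Jaeckel, A. Lindner, A. Lobanov, J. Redondo and A. Ringwald, JCAP 04 (2013) 016.
\bibitem{nrl} J. D. Huba, \textit{NRL Plasma Formulary} (Naval Research Laboratory).
\bibitem{long} N. V. Mikheev, G. Raffelt and L. A. Vassilevskaya, Phys. Rev. D 58, 055008 (1998); A. Caputo, A. J. Millar and E. Vitagliano, Phys. Rev. D 101, 123004 (2020).
\end{thebibliography}

\end{document}
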